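\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title{From unprepared data to curvature flow\\ in a mass-conserving model of cell polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\bf
The wave-pinning model describes cell polarization by a bistable reaction-diffusion equation on the membrane, coupled to a finite cytosolic pool. For slow diffusion, formal asymptotics predict three stages: an interface forms, moves with uniform speed until it stalls, and then follows area-preserving geodesic curvature flow. We prove this whole sequence on any closed surface, for initial data that need not contain an interface, under two explicit nondegeneracy conditions. On the short timescale, every solution of the mean-field kinetics converges, and for Morse data the limit is a strictly stable state with one or two phases. On the intermediate timescale, the result holds through all mergers and corners of the fronts. On the long timescale, the curvature flow starts from the resulting Lipschitz curve. It describes the solution for as long as it stays smooth, and also past the extinction of domains.
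\end{quote}

\section{Introduction}

Many cells break symmetry by gathering a signalling protein into a patch of their membrane. The wave-pinning model of Mori, Jilkine and Edelstein-Keshet \cite{MJE} accounts for this with bistable membrane kinetics, slow surface diffusion and a conserved total amount of protein. A spreading patch depletes the cytosol, and the depletion stops the spreading.

Miller, Fortunato, Novaga, Shvartsman and Muratov \cite{MFNSM} studied this model on a curved membrane with small diffusivity $\delta^2$. By formal asymptotics they found generation of an interface for $t\sim1$, motion with uniform normal speed for $t\sim\delta^{-1}$, and area-preserving geodesic curvature flow for $t\sim\delta^{-2}$, each stage supplying the initial state of the next. Even for $\delta=0$ their convergence argument assumes that almost every point avoids the unstable branch. They left open whether the method of Ball and \c{S}eng\"ul \cite{BS} can be adapted to remove this assumption.

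The closest rigorous result that we know is due to Gomez, Lam and Mori \cite{GLM}. It locates front solutions in a Euclidean domain to within $O(\delta^{\ell})$, for any $\ell<1/2$, during the second stage and while the limiting interface is smooth. The recent analyses of the slow dynamics in \cite{KSU,Wat} are formal. More is known for mass-conserving Allen--Cahn equations, which are gradient flows. Generation of interfaces is treated in \cite{HMNW1,HMNW2}, and convergence to volume-preserving curvature flow from prepared data in \cite{CHL,AA,KL,Tak}. Related cascades in activator-inhibitor systems are studied in \cite{Sak,HHM}.

Joining the three stages raises difficulties that do not arise when one starts from a smooth front. First, mean-field kinetics of this kind can fail to converge \cite{PP}. They might also converge to the edge of the bistable range, where one phase loses its stability. Second, fronts moving with uniform speed focus and merge, so the third stage in general begins from a curve with corners. Third, the equation has no comparison principle and no known energy. The third stage is driven by $O(\delta)$ changes in the cytosolic concentration, which are far smaller than the errors inherited from the earlier stages.

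In this paper we overcome these difficulties and describe the solution from $t=0$ to $t=T\delta^{-2}$, with no gap between the stages. We answer the question of \cite{MFNSM} affirmatively, and we exclude the edge of the bistable range with a logarithmic functional. For the later stages we treat the true cytosolic concentration as a given forcing, and build barriers from the exact planar front that it drives. These barriers depend on the displacement of that front rather than its speed. Mass conservation then controls the displacement, so the concentration never has to be resolved to order $\delta$.

Sec.~2 states the model and the results. Sec.~3 contains three lemmas used throughout. Secs.~4 to 6 treat the three timescales in turn, and Sec.~7 discusses what remains open.

\section{Model and Main Results}

Let $M$ be a smooth, closed, connected Riemannian surface of unit area, with Gauss curvature $K$. The model of \cite{MFNSM} is
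\begin{equation}\label{eq:model}
u_t=\delta^2\Delta u+F(u,v),\qquad v(t)=1-\alpha\int_M u,\qquad u(\cdot,0)=g,
\end{equation}
where
\[
F(u,v)=vf(u)-u=f(u)\big(v-\sigma(u)\big),\qquad f(u)=\beta+\frac{u^2}{\gamma^2+u^2},\qquad \sigma(u)=\frac{u}{f(u)} .
\]
Here $\alpha,\gamma>0$ and $0<\beta<1/8$. We always take $g$ bounded, with $g\ge0$ and $\alpha\int g\le1$. Since $\dot v=1-v-\alpha v\int f(u)$, solutions are global for every $\delta\geq0$, with $0\le v\le1$ and $0\le u\le\max(\sup g,1+\beta)$.

The positive critical points of $\sigma$ are given by $(1+\beta)y^2+(2\beta-1)y+\beta=0$, where $y=u^2/\gamma^2$. They are a nondegenerate maximum $u_1$ and a nondegenerate minimum $u_2>u_1$. Put $v_+=\sigma(u_1)$, $v_-=\sigma(u_2)$ and $I=(v_-,v_+)$. For $w\in I$ the equation $\sigma=w$ has three roots $h_-(w)<h_0(w)<h_+(w)$, and $h_\pm'>0$. There is a unique traveling wave \cite{FM}
\[
q_{zz}-c(w)q_z+F(q,w)=0,\qquad q(\pm\infty,w)=h_\pm(w),\qquad q(0,w)=h_0(w).
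\]
Differentiation in $w$ gives $c'\int q_z^2e^{-cz}=\int f(q)q_ze^{-cz}>0$. The speed has the sign of $\int_{h_-}^{h_+}F\,du$, so it vanishes at exactly one $v_*\in I$.

A state with values $h_\pm(w)$ has $v=w$ exactly when its high phase has area
\[
A(w)=\frac{(1-w)/\alpha-h_-(w)}{h_+(w)-h_-(w)} .
\]
We have $(h_+-h_-)A'=-1/\alpha-Ah_+'-(1-A)h_-'$, which is negative when $0\le A\le1$. Hence $I_0=\{w\in I:0<A(w)<1\}$ is an interval on which $A$ has a smooth decreasing inverse. The pinning condition is $v_*\in I_0$, and we then write $a_*=A(v_*)$.

\medskip
The first limit problem is \eqref{eq:model} with $\delta=0$:
\[
(P_0)\qquad \bar u_t=F(\bar u,\bar v),\qquad \bar v=1-\alpha\int_M\bar u,\qquad \bar u(\cdot,0)=g .
\]
We shall use the following condition, which every Morse function satisfies:
\begin{equation}\label{eq:log}
\int_M\big|\log|g-s|\big|<\infty\qquad\text{for every }s\in\R .
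\end{equation}

\begin{theorem}\label{thm:ode}
For every measurable $g$ as above, $\bar v(t)$ has a limit $v_0$, and $\bar u(x,t)$ converges for every $x$ to a root of $\sigma=v_0$. If \eqref{eq:log} holds, then one of the following occurs.
\begin{itemize}
\item[(a)] $\bar u\to h$ a.e., where $h$ is a uniform steady state with $\sigma'(h)>0$.
\item[(b)] $v_0\in I_0$, and there is a threshold $\theta$ with $|\{g>\theta\}|=A(v_0)$ such that $\bar u\to h_\pm(v_0)$ on $\{\pm(g-\theta)>0\}$.
\end{itemize}
\end{theorem}

In case (b) we say that $g$ \emph{polarizes}. Uniform steady states solve $\sigma(h)+\alpha h=1$, so case (a) is impossible when
\begin{equation}\label{eq:spont}
(1-v_-)/u_2\le\alpha\le(1-v_+)/u_1 .
\end{equation}
In this range every Morse datum polarizes. Also $A$ omits the values $0$ and $1$, so $I_0=I$ and the pinning condition is automatic.

For a set $\Omega$ write $d_\Omega=\dist(\cdot,\Omega)-\dist(\cdot,M\setminus\Omega)$, and let $N_\rho(\Omega)$ be its closed $\rho$-neighborhood. If $g$ is continuous and polarizes, put
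\[
\Omega_0=\{g>\theta\},\qquad d=d_{\Omega_0},\qquad a(r)=|\{d<r\}|,\qquad W=A^{-1}\circ a .
\]
In the second limit problem the high phase is the parallel set $\{d<r\}$, where
\[
(P_1)\qquad r'=c(W(r)),\qquad r(0)=0 .
\]
This makes sense whatever singularities the parallel curves have. We show in Sec.~5 that $r$ is unique and tends to the number $r_*$ with $a(r_*)=a_*$. Let $\Omega_*=\{d<r_*\}$ and $\Gamma_*=\{d=r_*\}$.

In the third limit problem the boundary $\Gamma(\tau)$ of a region $\Omega(\tau)$ moves by
\[
(P_2)\qquad V=\xi-\kappa,\qquad \xi(\tau)=\frac1{|\Gamma(\tau)|}\int_{\Gamma(\tau)}\kappa,\qquad\Omega(0)=\Omega_* .
\]
Here $V$ is the velocity along the outer normal $\nu$, and the geodesic curvature $\kappa$ is positive for small discs. Solutions are smooth and embedded for $\tau>0$, except that we allow finitely many \emph{extinctions}. At an extinction time $\tau_i$, some components of $\Gamma(\tau)$ shrink to the points of a finite set $Z_i$. The others converge in $C^1$ to disjoint smooth embedded curves that miss $Z_i$, and the flow restarts from these curves.

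Our nondegeneracy conditions are the following.
\begin{itemize}
\item[(H1)] The set $\{g=\theta\}$ contains no local extremum of $g$.
\item[(H2)] $r_*\ne0$ is a regular value of $d$. That is, at each $x\in\Gamma_*$ the directions of the shortest geodesics from $x$ to $\partial\Omega_0$ lie in an open half-plane.
\end{itemize}
For a Morse function, (H1) excludes finitely many values of $\theta$. For any $\Omega_0$, (H2) excludes a closed null set of values of $r_*$ \cite{RZ}. It allows $\Gamma_*$ to have corners and a topology different from that of $\partial\Omega_0$.

Given a function $\phi$ on $M$ and $w\in I$, we say that the solution is \emph{$\eta$-close to $(\phi,w)$} at a given time if
\[
|v-w|\le\eta,\qquad h_-(w)-\eta\le u\le h_+(w)+\eta,\qquad |u-h_\pm(w)|\le\eta\ \text{ on }\{\pm\phi\le-\eta\}.
\]
It is $\eta$-close \emph{off} a set if the last condition is required only outside that set.

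\begin{theorem}\label{thm:main}
Let $v_*\in I_0$. Let $g$ be continuous, satisfy \eqref{eq:log}, polarize, and satisfy {\rm(H1)}. Then there are numbers $\eta_\delta\to0$ and times $t_1\le t_2$, with
\[
t_1\to\infty,\qquad t_1\le|\log\delta|,\qquad r(\delta t_2)\to r_*,\qquad t_2\le C\delta^{-1}|\log\delta|
\]
as $\delta\to0$, such that the solution of \eqref{eq:model} has the following properties.
\begin{itemize}
\item[(i)] For $0\le t\le t_1$ we have $\|u-\bar u\|_\infty\le\eta_\delta$.
\item[(ii)] For $t_1\le t\le t_2$ it is $\eta_\delta$-close to $\big(d-r(\delta t),\,W(r(\delta t))\big)$.
\end{itemize}
If {\rm(H2)} also holds, then $(P_2)$ has a solution, constructed in Lemma~\ref{lem:flow}. Suppose that it continues to $[0,T]$, possibly through extinctions. Then $\eta_\delta\to0$ can be chosen so that the following also holds.
\begin{itemize}
\item[(iii)] For $t_2\le t\le T\delta^{-2}$ the solution is $\eta_\delta$-close to $(d_{\Omega(\delta^2t)},v_*)$. When $|\delta^2t-\tau_i|\le\eta_\delta$, this is asserted off $N_{\eta_\delta}(Z_i)$.
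\end{itemize}
If $g\in C^2$, $\theta$ is a regular value of $g$, and there is no extinction in $[0,T]$, then one can take $\eta_\delta=C\delta^\ell$ for some $\ell>0$.
\end{theorem}

\section{Preliminaries}

Fix a compact interval $J\subset I_0$ with $v_0$ and $v_*$ in its interior. The letters $C,k,\mu,\eps_0,\eta_0$ denote positive constants that do not depend on $\delta$, $\eta$ or time. We write $\tau=\delta^2t$.

We use the classical theory of bistable waves \cite{FM,Sat}, \cite[Sec.~5.4]{Hen}, uniformly for $w\in J$. The derivative $q_z$ is positive and decays exponentially, and $w\mapsto q(\cdot,w)$ is Lipschitz into $C^2_b(\R)$. Moreover, if $P_t=P_{zz}+F(P,w)$ and $\|P(\cdot,0)-q(\cdot,w)\|_\infty$ is small, then
\begin{equation}\label{eq:orb}
\inf_y\|P(\cdot,t)-q(\cdot+y,w)\|_\infty\le Ce^{-\mu t}\|P(\cdot,0)-q(\cdot,w)\|_\infty .
\end{equation}

Call a time interval \emph{slow} if $v\in J$ and $|\dot v|\le\eps_0$ on it. We shift time so that it starts at $0$. Our first lemma describes the planar front driven by $v$; see \cite{Shen} for general time-dependent fronts.

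\begin{lemma}\label{lem:front}
Let $\eps_0$ be small and $[0,T]$ slow. Let $P_t=P_{zz}+F(P,v(t))$, with $P(\cdot,0)=q(\cdot,v(0))$. Then $P(-\zeta(t),t)=h_0(v(t))$ defines a $C^1$ function $\zeta$ with $\zeta(0)=0$. The profile $Q(z,t)=P(z-\zeta(t),t)$ satisfies
\begin{gather}
Q_t+\dot\zeta Q_z=Q_{zz}+F(Q,v),\qquad 0<Q_z\le Ce^{-\mu|z|},\label{eq:Q}\\
\|Q(\cdot,t)-q(\cdot,v(t))\|_{C^2}+|\dot\zeta(t)-c(v(t))|\le C\max_{[0,T]}|\dot v| .\label{eq:speed}
\end{gather}
\end{lemma}

\begin{proof}
Let $\eps=\max|\dot v|$ and $E(t)=\inf_y\|P(\cdot,t)-q(\cdot+y,v(t))\|_\infty$. Choose $T_0$ with $Ce^{-\mu T_0}\le1/2$ in \eqref{eq:orb}. Freezing $v$ at time $t$ and using Gronwall's inequality gives
\[
E(t+s)\le Ce^{-\mu s}E(t)+C'\eps\qquad(0\le s\le T_0),
\]
provided $E(t)$ is small. Since $E(0)=0$, iteration gives $E\le C\eps$.

On $[(t-1)_+,t]$ the function $P$ is therefore within $C\eps$ of a traveling wave with frozen $v$. The difference solves a linear equation with uniformly Lipschitz coefficients and a source of Lipschitz norm $O(\eps)$. It vanishes initially if $t\le1$. By Schauder estimates it is $O(\eps)$ in $C^2$ at time $t$. The maximum principle gives $P_z>0$, so $\zeta$ is well defined and the first term of \eqref{eq:speed} is $O(\eps)$.

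Differentiating the definition of $\zeta$ gives $\dot\zeta Q_z=Q_{zz}-h_0'\dot v$ at $z=0$, while $cq_z=q_{zz}$ there. This bounds the second term. Finally, $F_u(Q,v)\le-k$ for $|z|\ge z_0$ if $z_0$ is large. For small $\mu$, the function $Ce^{-\mu|z|}$ is there a supersolution of the equation for $Q_z$.
\end{proof}

We write
\[
B(t)=\delta\zeta(t),\qquad p_\pm(t)=Q(\pm\infty,t).
\]
Then $|\dot B|\le C\delta$, $\dot p_\pm=F(p_\pm,v)$ and $p_\pm(0)=h_\pm(v(0))$. These functions depend only on the past of $v$.

The next lemma reduces \eqref{eq:model} to geometry. It follows the distance-function constructions of \cite{Chen,ESS}, with the correction terms of \cite{FM}. As in \cite{LS,KK}, the forcing enters only through its primitive.

A \emph{$\lambda$-barrier} is a family of nonempty compact sets $S(\tau)$, continuous in the Hausdorff metric, with the following property. Near each boundary point, at each time $\tau>0$, it is a smoothly moving region with $V+\kappa\le\lambda(\tau)$. No curvature bound is required. Let $K_0=\max|K|$.

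\begin{lemma}\label{lem:bar}
Let $\delta^{1/4}\le\eta\le\eta_0$, and let $[0,T]$ be slow, with $T\le\delta^{-2}$. If $p_--\eta\le u\le p_++\eta$ at $t=0$, then this holds on $[0,T]$.

In addition let $S$ be a $\lambda$-barrier with $|\lambda|\le1/\delta$. Choose a sign, and suppose that for some constants $R_0,\bar R$ the function
\[
R(t)=R_0\pm B(t)-\int_0^{\tau}\lambda-K_0\bar R\,\tau
\]
takes values in $[\eta,\bar R]$. If $|u-p_\pm|\le\eta$ on $N_{R_0}(S(0))$ at $t=0$, then
\[
|u(\cdot,t)-p_\pm(t)|\le2\eta\quad\text{on }N_{R(t)-\eta}(S(\tau)),\qquad 0\le t\le T .
\]
\end{lemma}

\begin{proof}
The first claim holds because $F_u<0$ near $p_\pm$. For the second, the reflection $(u,z)\mapsto(-u,-z)$ reduces us to the upper sign.

Let $s=\dist(\cdot,S(\tau))$. At a point where $s>0$ and $\tau>0$, there is a smooth local upper support function for $s$, in space and time, that satisfies
\begin{equation}\label{eq:calabi}
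|\nabla s|=1,\qquad s_\tau-\Delta s\ge-\lambda-K_0s
\end{equation}
at that point. This is Calabi's device. Take a shortest geodesic to $S(\tau)$. Embed it in a smooth family of curves that join nearby points to the moving boundary, with parallel variation field in the transverse direction. The length of these curves is the support function. By the first and second variation formulas, its $\tau$-derivative is $-V$ and its Laplacian is $\kappa-\int K$. Here $V$ and $\kappa$ are evaluated at the foot point, and the integral is along the geodesic.

Choose $\mu$ and $z_0$ so that $F_u(\cdot,v)\le-2\mu$ within $2\eta_0$ of $Q(z,t)$ for $|z|\ge z_0$. By \eqref{eq:speed}, $Q_z\ge k$ for $|z|\le z_0$. With $\Lambda$ to be chosen, set
\[
\vartheta(t)=\eta e^{-\mu t}+\delta^2,\qquad z=\frac{R(t)-\eta/2-s}{\delta}-\Lambda\int_0^t\vartheta,
\]
\[
\underline u=(1-\chi(s))\,p_++\chi(s)\,Q(z,t)-\vartheta .
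\]
Here $\chi$ is a nondecreasing cutoff at scale $\eta$, equal to $0$ for $s\le\eta/8$ and to $1$ for $s\ge\eta/4$. Note that $\int_0^t\vartheta\le C$, since $T\le\delta^{-2}$. Where $\chi\ne1$ or $s\ge R$ we have $|z|\ge\delta^{-3/4}/4-C$. There the tails of $Q$ are smaller than any power of $\delta$. In particular $\underline u<u$ at $t=0$.

Suppose that $\underline u$ touches $u$ for a first time. If $s=0$ at the touching point, then $\underline u=p_+-\vartheta$ nearby. Otherwise we may replace $s$ by its support function, because $\underline u$ is nonincreasing in $s$. In both cases $\mathcal N:=\underline u_t-\delta^2\Delta\underline u-F(\underline u,v)\ge0$ at that point. On the other hand, \eqref{eq:Q} and \eqref{eq:calabi} give
\begin{align*}
\underline u_t-\delta^2\Delta\underline u\le{}&(1-\chi)F(p_+,v)+\chi F(Q,v)+\chi Q_z\big[\delta K_0(s-\bar R)-\Lambda\vartheta\big]-\dot\vartheta\\
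&+\delta^2(p_+-Q)\big[\chi'(\lambda+K_0s)+\chi''\big]+2\delta\chi'Q_z .
\end{align*}
Using the tail bounds and $-\dot\vartheta\le\mu\vartheta$, we obtain
\[
\mathcal N\le-\Lambda\vartheta Q_z+\mu\vartheta+F(Q,v)-F(Q-\vartheta,v)+O(\delta^3).
\]
For $|z|\ge z_0$ this is at most $-\mu\vartheta+O(\delta^3)<0$. For $|z|\le z_0$ it is at most $(C-\Lambda k)\vartheta$, which is negative if $\Lambda$ is large. This is a contradiction, so $u>\underline u$. Finally, $\underline u\ge p_+-2\eta$ where $s\le R-\eta$.
\end{proof}

The third lemma says that the areas of the two phases determine $v$.

\begin{lemma}\label{lem:feed}
Let $(u,v)$ solve \eqref{eq:model} with $\delta\ge0$, and let $p_\pm$ be any solutions of $\dot p=F(p,v)$. Let $w:[0,T]\to J$ be continuous, with oscillation at most $\eps$ on intervals of unit length. Put $A_+=A(w)$, $A_-=1-A(w)$ and $y_\pm=p_\pm-h_\pm(w)$. Suppose that at each time there are disjoint sets $E_\pm$ with
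\[
|E_\pm|\ge A_\pm-\eps,\qquad |u-p_\pm|\le\eps\ \text{ on }E_\pm .
\]
If $\eps$ and $|y(0)|$ are small, then $|y|+|v-w|+|\dot v|\le C\big(\eps+e^{-\mu t}|y(0)|\big)$ on $[0,T]$.
\end{lemma}

\begin{proof}
After replacing $w$ by a running average, we may assume $|\dot w|\le\eps$. By the definition of $A$,
\[
v-w=-\alpha(A_+y_++A_-y_-)+O(\eps).
\]
Hence
\[
\dot y_\pm=-f(h_\pm)\big[\sigma'(h_\pm)y_\pm+\alpha(A_+y_++A_-y_-)\big]+O(\eps+|y|^2).
\]
Define $n\geq0$ by $n^2=\sum A_\pm y_\pm^2/f(h_\pm)$. It is comparable to $|y|$, and
\[
n\dot n=-\sum A_\pm\sigma'(h_\pm)y_\pm^2-\alpha(A_+y_++A_-y_-)^2+O(\eps n+n^3).
\]
Thus $\dot n\le-\mu n+C\eps$ while $n$ is small, which bounds $y$ and $v-w$. The bound on $\dot v=-\alpha\int F(u,v)$ follows.
\end{proof}

\section{Generation of the interface}

We begin with $(P_0)$. Although its nonlocal and nonlinear terms are multiplied together, it has an infinite family of Lyapunov functionals like those in \cite{AB,NP,BS}. The point is to give the cytosol its own term. For continuous nondecreasing $\phi$ put
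\[
H_\phi=\int_M\int_0^{\bar u}\phi(\sigma(s))\,ds+\frac1\alpha\int_0^{\bar v}\phi(s)\,ds .
\]
Since $d\bar v/dt=-\alpha\int\bar u_t$, we have
\begin{equation}\label{eq:diss}
\frac{dH_\phi}{dt}=-\int_M f(\bar u)\big(\bar v-\sigma(\bar u)\big)\big(\phi(\bar v)-\phi(\sigma(\bar u))\big)\le0 .
\end{equation}
The choice $\phi(s)=s$ gives the energy of \cite{MFNSM}, up to a constant. Step 1 below adapts the argument of \cite{NP,BS}.

\begin{proof}[Proof of Theorem~\ref{thm:ode}]
\emph{Step 1: convergence.} Take $\phi(s)=s$ in \eqref{eq:diss}. Since $\bar u_{tt}$ is bounded, it follows that $\bar v-\sigma(\bar u)\to0$ in $L^2$. Letting $\phi$ increase to the indicator of $(w,\infty)$ shows that
\[
H_w=\int_M\big|\{s\in(0,\bar u):\sigma(s)>w\}\big|+\frac{(\bar v-w)_+}{\alpha}
\]
is nonincreasing. Call its limit $H_w^\infty$.

Suppose that $\bar v$ does not converge, so that its limit points fill an interval. A limit point $w\notin\bar I$ satisfies $w+\alpha\sigma^{-1}(w)=1$, and there is at most one such point. Hence there are limit points $w_1<w_2$ in $I$. Along suitable times with $\bar v\to w_i$, the distribution of $\bar u$ converges to a measure on the three roots of $\sigma=w_i$, with mean $(1-w_i)/\alpha$. Let $m_-$ be the mass at $h_-(w_1)$ and $m_+$ the mass at $h_+(w_2)$.

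For $w_1<w<w_2$ we have $\{\sigma>w\}=(h_-,h_0)\cup(h_+,\infty)$, with the roots evaluated at $w$. Computing $H_w^\infty$ along the two sequences gives
\[
(1-m_-)(h_0-h_-)=H_w^\infty=\frac{1-w}{\alpha}-h_--m_+(h_+-h_0).
\]
Equivalently,
\begin{equation}\label{eq:ident}
m_-h_-(w)+(1-m_--m_+)h_0(w)+m_+h_+(w)=\frac{1-w}{\alpha}.
\end{equation}
By analyticity this holds on all of $I$. As $w\uparrow v_+$, the roots $h_-$ and $h_0$ have opposite square-root singularities, while $h_+$ is smooth. So the first two coefficients are equal. The same argument at $v_-$ shows that all three equal $1/3$. But the $h_j$ are the roots of
\[
u^3-(1+\beta)wu^2+\gamma^2u-\beta\gamma^2w=0,
\]
so the left side of \eqref{eq:ident} is $(1+\beta)w/3$. This increases with $w$ while the right side decreases, a contradiction. Thus $\bar v\to v_0$.

Let $\varphi_t(s)$ solve $\dot\varphi=F(\varphi,\bar v)$ with $\varphi_0=s$. Each $\varphi_t$ is an increasing bi-Lipschitz bijection of $\R$, and $\bar u=\varphi_t(g)$. At large times an orbit can cross a point where $F(\cdot,v_0)\ne0$ in only one direction. So every orbit converges to a root of $\sigma=v_0$.

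\emph{Step 2: the case $v_0\ne v_\pm$.} If $v_0\notin\bar I$, then (a) holds. If $v_0\in I$, the values of $s$ attracted to $h_\pm(v_0)$ form two open half-lines. At most one orbit tends to $h_0(v_0)$, because $F_u>0$ there. So the half-lines have a common endpoint $\theta$. By \eqref{eq:log}, the set $\{g=\theta\}$ is null. We obtain (a) if $|\{g>\theta\}|$ is $0$ or $1$, and (b) otherwise.

\emph{Step 3: the folds.} Let $v_0=v_+$; the other case is symmetric. The roots are now $u_1$ and a simple root $h$. The values attracted to $h$ form an interval $(\theta,\infty)$, possibly with $\theta=-\infty$. We claim that $\Sigma=\{g\le\theta\}$ is null, which gives (a).

Suppose that $|\Sigma|>0$. Put $y=\bar u-u_1$ and $Y=\varphi_t(\theta)-u_1$. On $\Sigma$ we have $y\le Y$, and by monotonicity both tend to zero uniformly. In particular $\sigma(\bar u)\le v_+$ on $\Sigma$ for large $t$. Let $\phi\geq0$ increase to the indicator of $(v_+,\infty)$ in \eqref{eq:diss}, and keep only the integral over $\Sigma$. This shows that $(\bar v-v_+)_+$ is integrable in time. Since $F_u(h,v_+)<0$, so is $(\varphi_t(\sup g)-h)_+$. Conservation of mass now gives
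\begin{equation}\label{eq:mass}
m:=\int_\Sigma y=\frac{v_+-\bar v}{\alpha}+\int_{M\setminus\Sigma}(h-\bar u)\ge-\mathcal E(t),
\end{equation}
where $0\le\mathcal E\in L^1(0,\infty)$. With $D=\int_\Sigma(Y-y)\ge0$, we have $|\Sigma|Y=D+m$ and $\int_\Sigma(Y+y)=D+2m$. Therefore, by \eqref{eq:mass},
\begin{equation}\label{eq:abs}
\int_\Sigma(|Y|+|y|)\le3D+2|m|\le3\int_\Sigma(Y+y)+8\mathcal E .
\end{equation}

Let $\psi'=1/f$, so that $\partial_t\psi(\varphi_t)=\bar v-\sigma(\varphi_t)$, and consider
\[
\mathcal L(t)=\int_\Sigma\log\big(\psi(u_1+Y)-\psi(u_1+y)\big).
\]
It is finite by \eqref{eq:log}, and it tends to $-\infty$ because $Y-y\to0$ uniformly. The mean field cancels from its derivative:
\[
\dot{\mathcal L}=-\int_\Sigma\frac{\sigma(u_1+Y)-\sigma(u_1+y)}{\psi(u_1+Y)-\psi(u_1+y)}=\int_\Sigma\big[k(Y+y)+O(Y^2+y^2)\big],
\]
where $k=-\frac12\sigma''(u_1)f(u_1)>0$. For large $t$ the remainder is at most $\frac k3(|Y|+|y|)$. Then \eqref{eq:abs} gives $\dot{\mathcal L}\ge-\frac{8k}3\mathcal E$. So $\mathcal L$ is bounded below, a contradiction.
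\end{proof}

From now on we assume the hypotheses of Theorem~\ref{thm:main}. By (H1), $\{\pm d>0\}=\{\pm(\theta-g)>0\}$, and the closure of this set is $\{\pm d\ge0\}$.

\begin{proposition}\label{prop:gen}
There are $t_1\to\infty$ and $\eta\to0$, with $t_1\le|\log\delta|$ and $\eta\ge\delta^{1/4}$, such that $\|u-\bar u\|_\infty\le\eta$ on $[0,t_1]$ and the solution is $\eta$-close to $(d,v_0)$ at time $t_1$. If $g\in C^2$ and $\theta$ is a regular value, then $\eta$ can be taken to be a positive power of $\delta$.
\end{proposition}

\begin{proof}
For $\tilde g\in C^2$ we have $|\Delta\varphi_t(\tilde g)|\le C_{\tilde g}e^{Ct}$. Applying the maximum principle and Gronwall's inequality to $u-\varphi_t(\tilde g)$ gives
\begin{equation}\label{eq:gron}
\|u-\bar u\|_\infty\le Ce^{Ct}\big(\|g-\tilde g\|_\infty+C_{\tilde g}\delta^2\big).
\end{equation}
Since $\varphi_t$ is monotone, for each fixed $\eta$ the function $\bar u$ is $\eta$-close to $(d,v_0)$ at all large times. The first claim follows on letting $t_1\to\infty$ slowly enough.

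For the rate, we use that all three roots of $\sigma=v_0$ are simple. At large times, orbits near $\varphi_t(\theta)$ separate from it exponentially. They then reach a small neighborhood of $h_\pm(v_0)$ in bounded time, and there they approach one another exponentially. Put $p_+=\varphi_t(\max g)$ and $p_-=\varphi_t(\min g)$. It follows that, for some $k>0$,
\[
|\bar u-p_\pm|\le Ce^{-kt}\quad\text{on }\{\pm(g-\theta)\ge e^{-kt}\}.
\]
If $\theta$ is regular, the remaining set lies in $\{|d|\le Ce^{-kt}\}$ and has area $O(e^{-kt})$. Apply Lemma~\ref{lem:feed} on $[t/2,t]$ with $w\equiv v_0$. It shows that $\bar u$ is $Ce^{-k't}$-close to $(d,v_0)$ for some $k'>0$. Now take $\tilde g=g$ in \eqref{eq:gron}, and let $t_1$ be a small multiple of $|\log\delta|$.
\end{proof}

\section{Front motion and pinning}

We first examine $(P_1)$. The level sets of $d$ are null, so $a$ is continuous. The coarea formula and the isoperimetric inequality on $M$ give $a(r)-a(\tilde r)\ge k(r-\tilde r)$ for $r>\tilde r$, as long as both areas lie in $A(J)$. Hence $G=c\circ W$ is continuous, vanishes at $r_*$, and satisfies
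\begin{equation}\label{eq:mono}
G(r)-G(\tilde r)\le-k(r-\tilde r)\qquad(r>\tilde r).
\end{equation}
So $(P_1)$ has a unique solution. It is monotone, and $|r(s)-r_*|\le|r_*|e^{-ks}$.

By compactness there is a concave modulus of continuity $\omega$, with $\omega(\eta)\ge\eta$, that has two properties. First, $|a(r)-a(\tilde r)|\le\omega(|r-\tilde r|)$. Second, for small $\eta$, each point of $\{\pm d\ge0\}$ is within $\omega(\eta)$ of $\{\pm d\ge\eta\}$. If $\partial\Omega_0$ is $C^2$ we can take $\omega(\eta)=C\eta$, since the normal exponential map has bounded Jacobian.

\begin{proposition}\label{prop:pin}
Let $\delta^{1/4}\le\eta\le\eta_0$, and let the solution be $\eta$-close to $(d,v_0)$ at $t=0$. Then there is $\bar t\le C\delta^{-1}|\log\delta|$ with $|r(\delta\bar t)-r_*|\le C\omega(\eta)$ such that, on $[0,\bar t]$, the solution is $C\omega(\omega(\eta))$-close to $\big(d-r(\delta t),W(r(\delta t))\big)$.
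\end{proposition}

\begin{proof}
If $r_*=0$, take $\bar t=0$. Otherwise assume $r_*>0$; the other case follows by exchanging the phases. After multiplying $\eta$ by a constant, we may assume that the solution is also $\eta$-close to $(d,v(0))$. Write $\omega=\omega(\eta)$. Define $\bar t$ by $r(\delta\bar t)=r_*-C_*\omega$, with $C_*$ to be chosen. The bound on $\bar t$ follows from the exponential convergence of $r$.

Let $[0,t']\subset[0,\bar t]$ be a slow interval on which $\dot B\ge0$ and $B\le r_*$. These conditions hold strictly at $t=0$, since $|\dot v(0)|\le C\omega$ and $c(v_0)>0$. We show that they hold strictly at $t'$, so that by continuity we may take $t'=\bar t$.

We use Lemma~\ref{lem:bar} with $S$ a fixed disc of radius $\eta$, $\lambda=2/\eta$ and $\bar R=r_*+1$. The last two terms in $R(t)$ add up to at most $C\delta|\log\delta|/\eta\le\eta$.

For the upper sign, center the disc at any point of $\{d\le-4\eta\}$ and take $R_0=2\eta$. Then $|u-p_+|\le2\eta$ within distance $B(t)$ of that set. Any $x$ is within $(d(x)+8\omega)_+$ of that set, so the bound holds on
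\[
E_+=\{d\le B(t)-8\omega\}.
\]
For the lower sign, fix $t\le t'$ and center the disc at any point of
\[
E_-=\{d\ge B(t)+4\eta\}.
\]
Take $R_0=B(t)+2\eta$ and apply the lemma on $[0,t]$. This gives $|u-p_-|\le2\eta$ on $E_-$.

Lemma~\ref{lem:feed}, with $w=W(B)$ and $\eps=C\omega$, now yields
\[
|p_\pm-h_\pm(W(B))|+|v-W(B)|+|\dot v|\le C\omega .
\]
So the conditions for slowness hold strictly. By \eqref{eq:speed}, $|\dot B/\delta-G(B)|\le C\omega$, and then \eqref{eq:mono} gives $|B(t)-r(\delta t)|\le C\omega$. These constants do not depend on $C_*$. For large $C_*$ we conclude that
\[
r_*-B\ge(C_*-C)\omega>0,\qquad \dot B/\delta\ge k(C_*-C)\omega-C\omega>0 .
\]
Thus $t'=\bar t$. The claim follows because $|W(B)-W(r)|\le C\omega(\omega(\eta))$.
\end{proof}

The proof used only discs, so it is unaffected by corners, mergers or the disappearance of fronts.

\section{Area-preserving flow from a curve with corners}

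We now assume (H2), and first construct the flow. Besides a curvature bound, we need a vector field that is transversal to the curve and has almost the same flux as the unit normal.

\begin{lemma}\label{lem:flow}
The boundary $\Gamma_*$ of $\Omega_*$ is Lipschitz; let $L$ be its length. Problem $(P_2)$ has a solution on some interval $[0,\tau_0]$, smooth and embedded for $\tau>0$, with
\begin{equation}\label{eq:F1}
|\xi|\le C,\qquad|\kappa|\le C\tau^{-1/2},\qquad\|d_{\Omega(\tau)}-d_{\Omega(\tilde\tau)}\|_\infty\le C|\tau-\tilde\tau|^{1/2}.
\end{equation}
Moreover, for each small $\eps>0$ there are smooth vector fields $X,Y$ on $M$ such that, for all sufficiently small $\tau>0$,
\begin{equation}\label{eq:F2}
\begin{gathered}
X\cdot\nu\ge1+\eps\ \text{ on }\Gamma(\tau),\qquad |Y|\le1,\\
\int_{\Omega(\tau)}\dv X\le L+C\eps,\qquad\int_{\Omega(\tau)}\dv Y\ge L-C\eps,
\end{gathered}
\end{equation}
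with $C$ independent of $\eps$.
\end{lemma}

\begin{proof}
Passing to complements if necessary, assume $r_*>0$.

\emph{Transversal fields.} Let $D(x)$ be the set of terminal unit tangents of the shortest geodesics from $\overline{\Omega_0}$ to $x$. The map $D$ has closed graph, and $\nabla d(x)\in D(x)$ wherever $d$ is differentiable and positive. Call a smooth field $X$ \emph{transversal} if $X\cdot n>1$ for all $x\in\Gamma_*$ and $n\in D(x)$. This condition is convex in $X$, and it persists at nearby points. By (H2) and a partition of unity, there is a transversal field $X_0$.

In a collar $U=\{|d-r_*|<k\}$, the function $d$ increases at rate at least $1$ along the orbits of $X_0$. Hence $\Gamma_*=\partial\Omega_*$ is a finite union of disjoint closed Lipschitz curves, and
\begin{equation}\label{eq:comp}
|d_{\Omega_*}|\le C|d-r_*| .
\end{equation}

Each $n\in D(x)$ is the outer normal at $x$ of a small disc contained in $\Omega_*$. So $D(x)=\{\nu(x)\}$ wherever $\Gamma_*$ has a tangent. Take a compact set of such points that omits length at most $\eps$. Near each of its points use a local extension of $(1+\eps)\nu(x)$ of constant length, and outside the set use $X_0$. A partition of unity gives a transversal field $X_1$ with $|X_1|\le1+\eps$ on the compact set and $|X_1|\le C$ everywhere. Thus $\int_{\Omega_*}\dv X_1\le L+C\eps$. By the definition of perimeter, there is also a field $Y$ with $|Y|\le1$ and $\int_{\Omega_*}\dv Y\ge L-\eps$.

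\emph{Approximation.} Mollification gives smooth functions $d_j\to d$ with $|\nabla d_j|\le1+o(1)$. For each transversal $X$ and large $j$, the curve $\{d_j=r_*\}$ is smooth and has $X\cdot\nu\ge1$. It crosses each orbit of $X_0$ in $U$ once. Evolve it by $V=\xi-\kappa$. We use the standard local theory (cf.\ \cite{Hui,EH}): the immersed flow exists while $\kappa$ is bounded, and such a bound gives interior bounds on all derivatives.

Consider the times during which the curve stays in $U$ and $X_0\cdot\nu\ge1/2$. Projection along the orbits of $X_0$ is then a covering of degree one, so the curve is embedded and its topology is fixed. Its length is bounded below by the isoperimetric inequality. The Gauss--Bonnet formula therefore gives $|\xi|\le C$.

Let $s$ be arclength, and let $w=X\cdot\nu$ for a transversal $X$. With $\mathbf t$ the unit tangent, we have $\nabla_s\nu=\kappa\mathbf t$ and $\nabla_\tau\nu=\kappa_s\mathbf t$. Hence
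\[
w_\tau-w_{ss}=\kappa^2w+O(1+|\kappa|),\qquad\kappa_\tau-\kappa_{ss}=(\kappa^2+K)(\kappa-\xi).
\]
While $w\ge1/2$, the first right side is bounded below, so $w\ge1-C_X\tau$. Following Ecker and Huisken \cite{EH}, put $y=X_0\cdot\nu-1/4$ and $\Theta=\kappa/y$. Then
\[
\Theta_\tau-\Theta_{ss}-\frac{2y_s}{y}\Theta_s=-\frac y4\Theta^3+O(1+\Theta^2),\qquad\tfrac14\le y\le C .
\]
The maximum principle gives $|\kappa|\le C\tau^{-1/2}$, so points move by at most $C\sqrt\tau$. The curves therefore exist, and satisfy our two restrictions, up to a time $\tau_0$ independent of $j$. A subsequence converges smoothly for $\tau>0$ to a solution satisfying \eqref{eq:F1}. Finally, \eqref{eq:F2} holds with $X=(1+2\eps)X_1$.
\end{proof}

A flow that is smooth up to its initial time also satisfies \eqref{eq:F1} and \eqref{eq:F2}, with $L$ its initial length. Indeed, one can take $Y$ to be a cutoff of $\nabla d_{\Omega(0)}$ and $X=(1+2\eps)Y$. All constants are then uniform as the initial time ranges over a compact interval of smoothness.

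\begin{proposition}\label{prop:curv}
Let $\Omega(\tau)$ be a solution of $V=\xi-\kappa$ with area $a_*$ that satisfies \eqref{eq:F1} and \eqref{eq:F2}. Let $Z$ be a finite set, possibly empty, disjoint from $\Gamma(0)$. There are $\tau',\eta_0,C>0$ with the following property. Let $\delta^{1/4}\le\eta\le\eta_0$, and let the solution be $\eta$-close to $(d_{\Omega(0)},v_*)$ off $N_\eta(Z)$ at $t=0$. Then for $\tau=\delta^2t\le\tau'$ it is $C\eta$-close to $(d_{\Omega(\tau)},v_*)$ off $N_{C\eta}(Z)$. No set need be excluded once $\tau\ge C\eta$.
\end{proposition}

\begin{proof}
As before, we may assume closeness with $v(0)$ as well as with $v_*$. We choose first $\eps$, then $\tau'\le1$, and then $\eta_0$. In this proof $C$ is independent of $\eps$, while $C_\eps$ may depend on $X$ and $Y$. Put
\[
m=\eta/\eps,\qquad b(t)=B(t)-\int_0^\tau\xi .
\]
Thus $b$ is the distance by which the planar front has run ahead of the Lagrange multiplier. We work on a slow interval $[0,t']$, with $\delta^2t'\le\tau'$, on which $|b|\le m$. These conditions hold strictly at $t=0$, and we show that they remain strict.

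\emph{Step 1: barriers.} Let $\Phi_\rho$ be the flow of $X$. Set $\rho(\tau)=(m+3\eta)\exp(\Lambda\sqrt\tau)$ and
\[
S_+(\tau)=\Phi_{-\rho(\tau)}\big(\overline{\Omega(\tau)}\big),\qquad S_-(\tau)=\Phi_{\rho(\tau)}\big(M\setminus\Omega(\tau)\big).
\]
The maps $\Phi_{\pm\rho}$ are within $C_\eps\rho$ of the identity in $C^2$. They therefore change curvature and normal velocity by at most $C_\eps\rho(1+|\kappa|)$. In addition, the growth of $\rho$ lowers the outward velocity by at least $\rho'$, because $X\cdot\nu\ge1+\eps$. By \eqref{eq:F1}, the boundary of $S_\pm$ satisfies
\[
V+\kappa\le\pm\xi+C_\eps\rho\tau^{-1/2}-\rho'\le\pm\xi,
\]
provided $\Lambda\ge2C_\eps$. Fix such a $\Lambda$. Take $\tau'$ so small that \eqref{eq:F2} holds, $\rho\le m+4\eta$, $3K_0\tau'\le\eps$, and $\Gamma(\tau)$ stays away from $Z$.

Now remove from $S_\pm(\tau)$ the open discs of radius $(m+4\eta-\tau)_+$ about the points of $Z$. On the new boundary circles, $V=1$ and $\kappa\le-1/(4m)$. So for small $\eta_0$ the sets $S_\pm$ are still $(\pm\xi)$-barriers.

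\emph{Step 2: their initial position.} Let $\rho=\rho(0)$ and $\tau>0$. Let $x\in\overline{\Omega(\tau)}$, and let $y$ be within $\rho$ of $\Phi_{-\rho}(x)$. The geodesic from $x$ to $y$, parametrized on $[0,\rho]$, has velocity $-X+n$ with $|n|\le1+C_\eps\rho<1+\eps$. It points strictly inward wherever it meets $\Gamma(\tau)$, so $y\in\overline{\Omega(\tau)}$. The same argument applies to the complement. Letting $\tau\to0$, we get $\pm d_{\Omega(0)}\le-(m+3\eta)$ on $S_\pm(0)$. Hence $|u-p_\pm|\le\eta$ on $N_{m+2\eta}(S_\pm(0))$ at $t=0$.

Apply Lemma~\ref{lem:bar} with $R_0=m+2\eta$ and $\bar R=3m$. Since $K_0\bar R\tau\le\eta$, we have $m\pm b+\eta\le R\le\bar R$. Therefore
\begin{equation}\label{eq:Epm}
|u-p_\pm|\le2\eta\quad\text{on }E_\pm=N_{m\pm b}(S_\pm(\tau)).
\end{equation}
In particular $E_+$ and $E_-$ are disjoint.

\emph{Step 3: areas.} Since $|Y|\le1$, the set $E_\pm$ contains the image of $S_\pm$ under the flow of $\pm Y$ for time $m\pm b$. Liouville's formula gives
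\[
|E_+|\ge a_*-\rho\int_{\Omega(\tau)}\dv X+(m+b)\int_{\Omega(\tau)}\dv Y-C_\eps m^2,
\]
where the last term also accounts for the removed discs. The estimate for $E_-$ is analogous. By \eqref{eq:F2} the terms $mL$ cancel. Since $\eps m=\eta$, and $C_\eps m^2\le\eta$ for small $\eta_0$, we obtain
\[
|E_+|\ge a_*+Lb-C\eta,\qquad|E_-|\ge1-a_*-Lb-C\eta .
\]

\emph{Step 4: feedback.} Put $w=A^{-1}(a_*+Lb)$, so that $w(0)=v_*$ and $|\dot w|\le C\delta$. Lemma~\ref{lem:feed} gives
\begin{equation}\label{eq:vw}
|p_\pm-h_\pm(w)|+|v-w|+|\dot v|\le C\eta .
\end{equation}
So the conditions for slowness hold strictly. By \eqref{eq:speed},
\[
\dot b=\delta\dot\zeta-\delta^2\xi=\delta\big(c(w)+O(\eta)\big).
\]
Because $c'>0>A'$, we have $b\,c(w)\le-kb^2$. As $b(0)=0$, it follows that $|b|\le C_1\eta$, with $C_1$ independent of $\eps$. Choosing $\eps\le1/(2C_1)$ gives $|b|\le m/2$.

By continuity, \eqref{eq:Epm} and \eqref{eq:vw} hold for all $\tau\le\tau'$. Apart from the discs, $S_\pm(\tau)$ contains $\{\pm d_{\Omega(\tau)}\le-C_\eps\eta\}$. The discs have vanished by $\tau=m+4\eta$. This proves the proposition.
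\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:gen} gives (i). Apply Proposition~\ref{prop:pin} from time $t_1$, and put $t_2=t_1+\bar t$. The time shift changes $r$ by $O(\delta|\log\delta|)$, so we obtain (ii).

By \eqref{eq:comp}, at time $t_2$ the solution is $\eta$-close to $(d_{\Omega_*},v_*)$ for some $\eta\ge\delta^{1/4}$ that tends to zero. Apply Proposition~\ref{prop:curv}, with $Z=\emptyset$, to the flow of Lemma~\ref{lem:flow}. Finitely many further applications cover any compact interval before the first extinction, and each multiplies $\eta$ by a constant. By \eqref{eq:F1}, the time shift $\delta^2t_2$ costs at most $C(\delta|\log\delta|)^{1/2}\le\eta$. This proves (iii) in the absence of extinctions. It also proves the rate, since in the regular case Proposition~\ref{prop:gen} gives a power of $\delta$ and $\omega$ is linear.

Suppose inductively that convergence holds up to every time before an extinction time $\tau_i$. Fix a small $\eta$, and then a sufficiently small $s\in(0,\eta)$. For small $\delta$, at $\tau=\tau_i-s$ the solution is $\eta$-close to $(d_{\Omega(\tau_i)},v_*)$ off $N_\eta(Z_i)$. Apply Proposition~\ref{prop:curv} to the restarted flow with $Z=Z_i$, and continue as before. The time shift $s$ costs $O(\eta)$, and the constants do not depend on $\eta$ or $s$. Letting $\delta\to0$ and then $\eta\to0$ carries the convergence past $\tau_i$. A diagonal choice of $\eta_\delta$ completes the proof.
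\end{proof}

Statement (iii) holds for every flow with the properties in Lemma~\ref{lem:flow}. So there is only one such flow, and the subsequence chosen there does not matter.

\section{Discussion}

Theorems~\ref{thm:ode} and~\ref{thm:main} give a rigorous form to the three stages predicted in \cite{MFNSM}, and show how the initial datum selects the pattern. The distribution of the values of $g$ fixes the threshold $\theta$. The set $\{g>\theta\}$ is then dilated or eroded until it has area $a_*$, and the resulting region evolves by curvature. In the range \eqref{eq:spont}, polarization requires nothing of $g$ beyond \eqref{eq:log}. The disappearance of a spot during the last stage, which occurs in the simulations of \cite{MFNSM}, is covered whenever it is an extinction in the sense of Sec.~2.

The exact form of $f$ was used in two places: to see that $\sigma$ has two nondegenerate critical points, and to compute the sum of the roots in \eqref{eq:ident}. For a different $f$ with such a $\sigma$, the identity \eqref{eq:ident} with equal coefficients can hold for at most one value of $\alpha$.

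Several questions remain open. Conditions (H1) and (H2) exclude the borderline cases in which a domain is just being born, or the fronts are just changing topology as they stop. Each excludes a null set of values of one number, but we have not shown that they hold for an open dense set of data. The exponent $\ell$ is not optimized, and the expected layer width is of order $\delta$. Collisions of interfaces are covered in the second stage but not in the third. Finally, our estimates hold on finite intervals of the slow time $\tau$, so they do not determine the limit $t\to\infty$ at fixed $\delta$.

\end{document}
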